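\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of global well-posedness and scattering for the energy-critical, defocusing Hartree equation for radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Miao, Xu and Zhao: radial $\dot H^1$ solutions of the defocusing, energy-critical Hartree equation in dimensions $n\geq5$ are global, and obey a spacetime bound depending only on the size of the data. The new step is to bound the Morawetz integral by the mass in one ball at one time, and to insert this bound into Duhamel's formula. It follows that mass concentrates on every time interval where the solution is large and two fixed free waves are small. Bisection and Hardy's inequality then finish the proof, in place of the bubble construction and the interval cascade of the Bourgain--Tao method.
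\end{abstract}

\section{Introduction}

We are concerned with the initial value problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
iu_t+\Delta u&=f(u)\quad\text{in }\R\times\R^n,\quad n\geq5,\\
u(0)&=\varphi,
\end{aligned}\right.
\end{equation}
where $f(u)=(V*|u|^2)u$ and $V(x)=|x|^{-4}$. With $U(t)=e^{it\Delta}$, its integral form is
\begin{equation}\label{duh}
u(t)=U(t-t_0)u(t_0)-i\int_{t_0}^tU(t-s)f(u(s))\,ds.
\end{equation}
The flow conserves the energy
\[
E(u)=\frac12\|\nabla u\|_{2}^2+\frac14\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|^4}\,dx\,dy.
\]
The equation is called energy-critical because its scaling symmetry
\begin{equation}\label{scale}
u(t,x)\mapsto\lambda^{\frac{n-2}2}u(\lambda^2t,\lambda x)
\end{equation}
does not change $E$.

For the subcritical potentials $|x|^{-\gamma}$, $2<\gamma<\min(4,n)$, scattering in the energy space goes back to Ginibre and Velo \cite{GV} and Nakanishi \cite{Na}. The critical problem with large radial data was solved by Miao, Xu and Zhao \cite{MXZ}. They later treated general data by induction on energy \cite{MXZ2}. The focusing equation was studied by concentration compactness in \cite{MXZ3,LMZ}.

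The proof in \cite{MXZ} follows the method created by Bourgain \cite{Bo} for the energy-critical Schr\"odinger equation, as simplified by Tao \cite{Tao05} and by Killip, Visan and Zhang \cite{KVZ}. Time is cut into intervals on which the solution has a fixed small norm. On most of them a bubble of mass is located by a regularity argument, and is then shown to lie near the origin. Next, the Morawetz inequality shows that every run of such intervals contains a relatively long one. A recursive selection turns this into a cascade of intervals accumulating at one time, and the energy limits the length of the cascade.

We use the Morawetz inequality at an earlier stage, and in the form
\begin{equation}\label{intromor}
\int_I\int_{\R^n}\frac{|u(t,x)|^2}{|x|^3}\,dx\,dt\leq C(E)\Big(\|u(t_*)\|_{L^2(|x|\leq R)}+\frac{|I|}R\Big),\qquad t_*\in I,\ R>0.
\end{equation}
The choice $R=|I|^{1/2}$ gives the usual bound $C(E)|I|^{1/2}$. The advantage of \eqref{intromor} is that it gives a much smaller bound when a large ball holds little mass at a single time. In that case the whole Duhamel term is small for a suitable starting time, and the local theory applies on all of $I$. We obtain a concentration statement (Proposition \ref{conc}) which requires \emph{no upper bound on the spacetime norm of $u$ on $I$}. It can therefore be applied to nested intervals, and these are supplied by bisection. No bubble has to be located, and no cascade has to be selected. The argument also needs no induction on energy, compactness, stability theory or frequency decomposition.

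The result is the main theorem of \cite{MXZ}, with the bound made explicit.

\begin{theorem}\label{main}
Let $n\geq5$ and let $\varphi\in\dot H^1(\R^n)$ be radial. Then \eqref{eq} has a unique global solution $u\in C^0_t\dot H^1_x\cap L^6_tL_x^{\frac{6n}{3n-8}}$, and
\begin{equation}\label{bound}
\|u\|_{L^6_tL_x^{\frac{6n}{3n-8}}(\R\times\R^n)}\leq\exp\big(C(1+\|\varphi\|_{\dot H^1})^C\big),
\end{equation}
where $C$ depends only on $n$.
\end{theorem}

\begin{corollary}\label{scat}
There exist $\varphi_\pm\in\dot H^1$ such that $\|u(t)-U(t)\varphi_\pm\|_{\dot H^1}\to0$ as $t\to\pm\infty$.
\end{corollary}

Several ingredients are borrowed. The Morawetz inequality \cite{LS} was localized, and paired with local mass conservation, by Bourgain \cite{Bo} and Grillakis \cite{Gr}. The use of its term $|u|^2/|x|^3$ for \eqref{eq} is the main idea of \cite{MXZ}. The comparison with the free waves issued from the two endpoints of the time interval is due to Tao \cite{Tao05}. The final contradiction, concentration at too many scales at one time, is Bourgain's. Proposition \ref{pert} is a scale-invariant relative of Tao's scattering criterion \cite{Tao04}, which Dodson and Murphy \cite{DM} combined with a Morawetz estimate in an energy-subcritical problem. Our contribution is the way these ideas are combined in Sections 5 and 6.

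Section 2 fixes the notation and lists the classical inequalities that we quote. Section 3 proves \eqref{intromor}, and Section 4 contains the standard local theory, with proofs. Section 5 estimates the Duhamel term, and Section 6 proves Theorem \ref{main}.

\section{Notations and basic estimates}

The letter $C$ denotes constants depending only on $n$. When a bound $M\geq1$ for $\|\nabla u(t)\|_2$ has been fixed, $\alpha\lesssim\beta$ means $\alpha\leq CM^C\beta$. We put $B_R=\{|x|\leq R\}$.

To make the exponents independent of the dimension, we write, for $|\sigma|<n/2$,
\[
L^{[\sigma]}=L^p(\R^n),\qquad\|g\|_{[\sigma]}=\|g\|_{p},\qquad\text{where }\ \frac1p=\frac12-\frac\sigma n.
\]
Thus $L^{[0]}=L^2$, the dual of $L^{[\sigma]}$ is $L^{[-\sigma]}$, and $\dot H^1=\{g\in L^{[1]}:\nabla g\in L^2\}$. On $I\times\R^n$ we use the norms
\[
\|u\|_{X(I)}=\|u\|_{L^6_tL^{[4/3]}},\qquad
\|u\|_{Y(I)}=\|\nabla u\|_{L^6_tL^{[1/3]}},\qquad
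\|G\|_{N(I)}=\|G\|_{L^2_tL^{[-1]}}.
\]
The norm in \eqref{bound} is that of $X(\R)$, and it is invariant under \eqref{scale}. A \emph{solution} on an interval $I$ is a function $u\in C(I;\dot H^1)$ which has finite $X$ norm on compact subintervals and satisfies \eqref{duh} for all $t,t_0\in I$.

We quote the dispersive estimate
\begin{equation}\label{disp}
\|U(t)g\|_{[\sigma]}\leq C|t|^{-\sigma}\|g\|_{[-\sigma]},\qquad0\leq\sigma<n/2,
\end{equation}
the Hardy--Littlewood--Sobolev inequality, and the next two lemmas.

\begin{lemma}[Strichartz estimates \cite{KT}]\label{str}
Let $t_0\in I$, $g\in L^2$ and $G\in N(I)$. Then $v(t)=U(t-t_0)g-i\int_{t_0}^tU(t-s)G(s)\,ds$ lies in $C(I;L^2)$, and
\[
\|v\|_{L^\infty_tL^2}+\|v\|_{L^6_tL^{[1/3]}}+\|v\|_{L^2_tL^{[1]}}\leq C\big(\|g\|_2+\|G\|_{N(I)}\big).
\]
\end{lemma}

\begin{lemma}[Sobolev, Hardy and Gagliardo--Nirenberg inequalities; see \cite{Ni} for the last]\label{sob}
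If $g\in L^p$ for some $1\le p<\infty$, then
\begin{gather}
\|g\|_{[1]}+\big\||x|^{-1}g\big\|_2\leq C\|\nabla g\|_2,\qquad\|g\|_{[4/3]}\leq C\|\nabla g\|_{[1/3]},\label{hardy}\\
\|g\|_{[4/3]}\leq C\|g\|_{[1]}^{4/5}\|\nabla g\|_{[5/3]}^{1/5}.\label{gn}
\end{gather}
\end{lemma}

In particular, the functions in $X(I)$ with finite $Y(I)$ norm form a Banach space $Y(I)$, and $\|u\|_X\leq C\|u\|_Y$. For radial $g\in\dot H^1$, the Cauchy--Schwarz inequality applied to $g(r)=-\int_r^\infty g'$ gives
\begin{equation}\label{radial}
|g(x)|\leq C|x|^{-\frac{n-2}2}\|\nabla g\|_2.
\end{equation}

\begin{lemma}\label{nonlin}
The maps $f:\dot H^1\to L^{[-1]}$ and $f:X\to L^2_{t,x}$ are continuous, and
\begin{align}
\|f(g)\|_{[-1]}&\leq C\|g\|_{[1]}^3,\qquad\|\nabla f(g)\|_{[-5/3]}\leq C\|g\|_{[7/6]}^2\|\nabla g\|_2,\label{n0}\\
\|\nabla f(u)\|_N&\leq C\|u\|_X^2\|u\|_Y,\label{n1}\\
\|\nabla(f(u)-f(v))\|_N&\leq C(\|u\|_X+\|v\|_X)(\|u\|_Y+\|v\|_Y)\|u-v\|_Y,\label{n2}\\
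\|f(u)-f(v)\|_N&\leq C(\|u\|_X+\|v\|_X)^2\|u-v\|_{L^6_tL^{[1/3]}}.\label{n3}
\end{align}
\end{lemma}

\begin{proof}
If $0<\sigma_1+\sigma_2<4$, the H\"older and Hardy--Littlewood--Sobolev inequalities give
\[
\|(V*(g_1g_2))g_3\|_{[\sigma_1+\sigma_2+\sigma_3-4]}\leq C\|g_1\|_{[\sigma_1]}\|g_2\|_{[\sigma_2]}\|g_3\|_{[\sigma_3]}.
\]
Use the product rule and the following triples, in any order: $(1,1,1)$ and $(\frac76,\frac76,0)$ for \eqref{n0}; $(\frac43,\frac43,\frac13)$ for \eqref{n1}--\eqref{n3}; and $(1,1,1)$ and $(\frac43,\frac43,\frac43)$ for the continuity statements. For the spacetime estimates, apply also H\"older's inequality in time.
\end{proof}

By \eqref{n0} and duality, the quartic term in $E(g)$ is at most $C\|\nabla g\|_2^4$.

Finally, $P_\eps$ denotes convolution with a standard nonnegative mollifier. If $u$ is a solution on $I$, then $u_\eps=P_\eps u$ is smooth in $x$, belongs to $C^1(I;\dot H^1)$, and satisfies
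\begin{equation}\label{moll}
i\partial_tu_\eps+\Delta u_\eps=P_\eps f(u).
\end{equation}

\section{Local mass conservation and Morawetz inequality}

In this section $u$ is a solution on a compact interval $I$, with $\|\nabla u(t)\|_2\leq M$. Fix a smooth function $0\leq\chi_1\leq1$, supported in $B_1$ and equal to $1$ on $B_{1/2}$. For $R>0$ put $\chi(x)=\chi_1(x/R)$.

\subsection{Local mass conservation}

Since $\chi u\in C(I;H^1)\cap C^1(I;H^{-1})$, the equation gives
\[
\Big|\frac d{dt}\|\chi u\|_2^2\Big|=4\Big|\int\chi\nabla\chi\cdot\im(\bar u\nabla u)\,dx\Big|\lesssim R^{-1}\|\chi u\|_2.
\]
Hence $\|\chi u(t)\|_2$ has Lipschitz constant $\lesssim R^{-1}$, and for every $t_*\in I$,
\begin{equation}\label{mass}
\sup_{t\in I}\|\chi u(t)\|_2\lesssim\|u(t_*)\|_{L^2(B_R)}+\frac{|I|}R.
\end{equation}

\subsection{A Morawetz inequality}

Define
\[
H(g)=\int_{\R^n}\frac{|g(x)|^2}{|x|^3}\,dx\in[0,\infty].
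\]

\begin{proposition}[Morawetz estimate]\label{mor}
For every $t_*\in I$ and $R>0$,
\[
\int_IH(u(t))\,dt\lesssim\|u(t_*)\|_{L^2(B_R)}+\frac{|I|}R.
\]
\end{proposition}

\begin{proof}
Let $a(x)=|x|\chi(x)^2$. This function has compact support and belongs to $W^{4,1}$. On $B_{R/2}$ it equals the convex function $|x|$, and $-\Delta^2|x|=c_n|x|^{-3}$ with $c_n=(n-1)(n-3)$. Therefore, for all $x\neq0$,
\begin{equation}\label{weight}
|\nabla a|\leq C\chi,\qquad|\Delta a|\leq\frac C{|x|},\qquad\nabla^2a\geq-\frac CR\,\mathrm{Id},\qquad-\Delta^2a\geq\frac{c_n}{|x|^3}-\frac C{R|x|^2}.
\end{equation}
Put $Q(g)=2\im\int\bar g\,\nabla a\cdot\nabla g\,dx$, so that $|Q(u(t))|\lesssim\|\chi u(t)\|_2$. For $v=u_\eps$, integration by parts and \eqref{moll} give
\begin{align*}
\frac d{dt}Q(v)&=2\im\int\bar v_t\,(2\nabla a\cdot\nabla v+v\Delta a)\,dx\\
&=\int\Big(4\re\sum_{j,k}a_{jk}\bar v_jv_k-|v|^2\Delta^2a\Big)dx+2\re\int\overline{P_\eps f(u)}\,(2\nabla a\cdot\nabla v+v\Delta a)\,dx.
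\end{align*}
By \eqref{weight} and Hardy's inequality, the first integral in the last line is at least $c_nH(v)-CM^2/R$. Integrate over $I$ and let $\eps\to0$. Both factors in the last integral converge in $L^2_{t,x}$, by Lemma \ref{nonlin} and Hardy's inequality. Fatou's lemma thus yields
\begin{equation}\label{mor1}
c_n\int_IH(u)\,dt+2\int_I\!\int(V*\rho)\,\nabla\cdot(\rho\nabla a)\,dx\,dt\lesssim\sup_{t\in I}\|\chi u(t)\|_2+\frac{|I|}R,
\end{equation}
where $\rho=|u|^2$.

To bound the second term from below, replace $V$ by $V_\delta=(|x|^2+\delta)^{-2}$. Integrating by parts, symmetrizing in $x$ and $y$, and using $\nabla^2a\geq-CR^{-1}\mathrm{Id}$, we get
\begin{align*}
2\int(V_\delta*\rho)\,\nabla\cdot(\rho\nabla a)\,dx
&=4\iint\frac{(\nabla a(x)-\nabla a(y))\cdot(x-y)}{(|x-y|^2+\delta)^3}\rho(x)\rho(y)\,dx\,dy\\
&\geq-\frac CR\iint\frac{\rho(x)\rho(y)}{|x-y|^4}\,dx\,dy\geq-\frac{CM^4}R.
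\end{align*}
The integrand on the left is dominated by $C|f(u)|(|\nabla u|+|u|/|x|)\in L^1(I\times\R^n)$, so we may let $\delta\to0$. The proposition now follows from \eqref{mor1} and \eqref{mass}.
\end{proof}

\section{Local theory}

This section follows the scheme of Cazenave and Weissler \cite{CW}; compare \cite[Section 4]{MXZ}.

\begin{proposition}[Local well-posedness]\label{lwp}
There is $c=c(n)\in(0,\frac14]$ with the following property. Let $M\geq1$ and $\eta=c/M$. Suppose that $I\ni t_0$ is a compact interval and that $g\in\dot H^1$ satisfies
\[
\|\nabla g\|_2\leq M,\qquad\|U(t-t_0)g\|_{X(I)}\leq\eta.
\]
Then there is a solution $u\in Y(I)$ with $u(t_0)=g$ and $\|u\|_{X(I)}\leq2\eta$. Moreover, two solutions on any interval which agree at one time agree at all times.
\end{proposition}

\begin{proof}
By Lemma \ref{str}, $\|U(t-t_0)g\|_Y\leq C_0M$ with $C_0=C_0(n)\geq1$. Consider the closed set
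\[
\mathcal B=\{u\in Y(I):\|u\|_X\leq2\eta,\ \|u\|_Y\leq2C_0M\},
\]
and put $D(u)=-i\int_{t_0}^tU(t-s)f(u(s))\,ds$. For $u,v\in\mathcal B$, Lemmas \ref{str} and \ref{nonlin} show that $D(u)\in C(I;H^1)$ and
\[
\|D(u)\|_X+\|D(u)\|_Y\leq C\eta^2M,\qquad\|D(u)-D(v)\|_Y\leq C\eta M\|u-v\|_Y.
\]
For small $c$, the map $u\mapsto U(t-t_0)g+D(u)$ is therefore a contraction of $\mathcal B$. Its fixed point is the required solution.

Let $u,v$ be solutions with $u(t_0)=v(t_0)$. As $f(u)-f(v)\in C_tL^{[-1]}$, Lemma \ref{str} shows that $\|u-v\|_{L^6_tL^{[1/3]}}$ is finite on compact intervals containing $t_0$. By \eqref{n3} it is at most $C(\|u\|_X+\|v\|_X)^2$ times itself, so it vanishes on a short interval around $t_0$. The set of times at which $u=v$ is thus open and closed.
\end{proof}

For any $g\in\dot H^1$ we have $U(t)g\in X(\R)$, so the smallness hypothesis holds on short intervals. Consequently each datum has a unique maximal solution, which is radial if the datum is radial. On compact intervals every solution lies in $Y$, and hence $\nabla u\in L^2_tL^{[1]}$ by \eqref{n1} and Lemma \ref{str}.

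The next proof is in the spirit of Ozawa \cite{Oz}.

\begin{proposition}[Conservation of energy]\label{energy}
$E(u(t))$ is constant for every solution $u$.
\end{proposition}

\begin{proof}
Work on a compact interval, and put $r_\eps=f(u_\eps)-P_\eps f(u)$. Since $u_\eps\to u$ in $Y$, Lemma \ref{nonlin} gives $r_\eps\to0$ in $L^2_{t,x}$ and $\nabla r_\eps\to0$ in $N$. By \eqref{moll}, $-\Delta u_\eps+f(u_\eps)=i\partial_tu_\eps+r_\eps$. Hence
\[
\frac d{dt}E(u_\eps)=\re\int\overline{r_\eps}\,\partial_tu_\eps\,dx=\re\int\overline{r_\eps}\,\big(i\Delta u_\eps-iP_\eps f(u)\big)\,dx.
\]
The $L^1_t$ norm of the right side is at most
\[
\|\nabla r_\eps\|_N\|\nabla u\|_{L^2_tL^{[1]}}+\|r_\eps\|_{L^2_{t,x}}\|f(u)\|_{L^2_{t,x}},
\]
which tends to $0$. Since $E(u_\eps(t))\to E(u(t))$ for each $t$, the claim follows.
\end{proof}

\begin{proposition}[Blow-up criterion and scattering]\label{blow}
Let $u$ be a solution on $[0,T)$, $T\leq\infty$, with $\|u\|_{X([0,T))}<\infty$. Then $U(-t)u(t)$ converges in $\dot H^1$ as $t\to T$. If $T<\infty$, then $u$ extends beyond $T$. The same holds backward in time.
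\end{proposition}

\begin{proof}
For $t_0<t_1<T$, Lemma \ref{str} and \eqref{n1} give
\[
\|u\|_{Y([t_0,t_1])}\leq C\|\nabla u(t_0)\|_2+C\|u\|_{X([t_0,T))}^2\|u\|_{Y([t_0,t_1])}.
\]
If $t_0$ is close to $T$, the last term can be absorbed. So $u\in Y([t_0,T))$ and $\nabla f(u)\in N([t_0,T))$. It follows that
\[
\|U(-t')u(t')-U(-t)u(t)\|_{\dot H^1}\leq C\|\nabla f(u)\|_{N([t,t'])}\to0\qquad\text{as }t,t'\to T.
\]
If $T<\infty$, then $u(t)$ has a limit in $\dot H^1$ as $t\to T$, and Proposition \ref{lwp} continues the solution.
\end{proof}

\section{Perturbation result}

We now show that the Morawetz quantity controls the Duhamel term. The first lemma is the only place where radial symmetry is used.

\begin{lemma}\label{decay}
If $g\in\dot H^1$ is radial and $\|\nabla g\|_2\leq M$, then
\[
\|U(t)f(g)\|_{[4/3]}\lesssim|t|^{-17/15}H(g)^{1/15},\qquad t\neq0.
\]
\end{lemma}

\begin{proof}
Let $p=2+\frac6{n-2}$, so that $p\leq4$ and $L^p=L^{[1+1/p]}$. By \eqref{radial}, $\|g\|_p^p\lesssim H(g)$. H\"older's inequality then gives
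\[
\|g\|_{[7/6]}\leq\|g\|_{[1]}^{1-p/6}\|g\|_p^{p/6}\lesssim H(g)^{1/6}.
\]
From \eqref{disp} and \eqref{n0} we obtain
\[
\|U(t)f(g)\|_{[1]}\lesssim|t|^{-1},\qquad\|\nabla U(t)f(g)\|_{[5/3]}\lesssim|t|^{-5/3}H(g)^{1/3}.
\]
Insert these two bounds into \eqref{gn}.
\end{proof}

From now on, $u$ is a radial solution on a compact interval $[t_-,t_+]$ with $\|\nabla u(t)\|_2\leq M$, and
\[
u_\pm(t)=U(t-t_\pm)u(t_\pm).
\]

\begin{proposition}[Small local mass gives a small Duhamel term]\label{pert}
Let $I\subseteq[t_-,t_+]$ be a compact interval of positive length, and let $A\geq1$. Suppose that for some $t_*\in I$,
\begin{equation}\label{small}
\|u(t_*)\|_{L^2(|x|\leq A|I|^{1/2})}\leq A^{-1}|I|^{1/2}.
\end{equation}
Then there is $t_0\in I$ such that
\[
\|U(t-t_0)u(t_0)\|_{X(I)}\leq\|u_-\|_{X(I)}+\|u_+\|_{X(I)}+CM^CA^{-1/15}.
\]
\end{proposition}

\begin{proof}
The statement is invariant under time translation and \eqref{scale}, so we take $I=[0,1]$. Put $h(s)=H(u(s))$ on $[t_-,t_+]$ and $h=0$ elsewhere. For $\tau\in\R$, apply Proposition \ref{mor} with $R=A$ on the interval $[-|\tau|,1+|\tau|]\cap[t_-,t_+]$, which contains $t_*$. By \eqref{small},
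\begin{equation}\label{avg}
\int_0^1h(t_0+\tau)\,dt_0\lesssim\frac{1+|\tau|}A.
\end{equation}

For $t_0\in I$ and either sign, \eqref{duh} gives
\[
U(t-t_0)u(t_0)=u_\pm(t)-i\int_{t_\pm}^{t_0}U(t-s)f(u(s))\,ds.
\]
We use the sign $-$ when $t>t_0$ and the sign $+$ when $t<t_0$. Then $t$ and $s=t_0+\tau$ lie on opposite sides of $t_0$, so $|t-s|=|t-t_0|+|\tau|$. By Lemma \ref{decay}, the $L^{[4/3]}$ norm of the integral is
\[
\lesssim\int_\R\big(|t-t_0|+|\tau|\big)^{-17/15}h(t_0+\tau)^{1/15}\,d\tau.
\]
The $L^6_t([0,1])$ norm of $(|t-t_0|+|\tau|)^{-17/15}$ is at most $Ck(\tau)$, where
\[
k(\tau)=\min\big(|\tau|^{-29/30},|\tau|^{-17/15}\big).
\]
Minkowski's inequality therefore yields
\[
\|U(t-t_0)u(t_0)\|_{X(I)}\leq\|u_-\|_{X(I)}+\|u_+\|_{X(I)}+CM^C\int_\R k(\tau)h(t_0+\tau)^{1/15}\,d\tau.
\]
Now average over $t_0\in[0,1]$. By Jensen's inequality and \eqref{avg},
\[
\int_0^1\!\int_\R k(\tau)h(t_0+\tau)^{1/15}\,d\tau\,dt_0\lesssim A^{-1/15}\int_\R k(\tau)(1+|\tau|)^{1/15}\,d\tau.
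\]
The last integral converges, because $\frac{29}{30}<1<\frac{16}{15}$. Any $t_0$ at which the inner integral on the left does not exceed its average has the required property.
\end{proof}

\section{Global well-posedness}

We keep the setting of Section 5. Let $\eta=c/M$ be as in Proposition \ref{lwp}. Fix $A\geq1$, with $A\lesssim1$, so large that the term $CM^CA^{-1/15}$ in Proposition \ref{pert} is at most $\eta/3$.

\begin{proposition}[Mass concentration]\label{conc}
Let $I\subseteq[t_-,t_+]$ be a compact interval with $\|u_\pm\|_{X(I)}\leq\eta/3$ for both signs, and with $\|u\|_{X(I)}\geq1$. Put $R=A|I|^{1/2}$. Then
\[
\frac1{R^2}\int_{B_R}|u(t_*,x)|^2\,dx\geq A^{-4}\qquad\text{for every }t_*\in I.
\]
\end{proposition}

\begin{proof}
Otherwise \eqref{small} holds, and Proposition \ref{pert} provides $t_0\in I$ with $\|U(t-t_0)u(t_0)\|_{X(I)}\leq\eta$. Proposition \ref{lwp} then gives $\|u\|_{X(I)}\leq2\eta<1$, a contradiction.
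\end{proof}

\begin{proposition}[Bisection]\label{bisect}
Let $I\subseteq[t_-,t_+]$ be a compact interval with $\|u_\pm\|_{X(I)}\leq\eta/3$ for both signs. Then $\|u\|_{X(I)}^6\leq2^{CM^2A^4}$.
\end{proposition}

\begin{proof}
We may assume that $2^K\leq\|u\|_{X(I)}^6<2^{K+1}$ for an integer $K\geq0$. Put $I_0=I$, and let $I_{k+1}$ be a closed half of $I_k$ which carries at least half of $\|u\|_{X(I_k)}^6$. Then each of $I_0\supset I_1\supset\dots\supset I_K$ satisfies the hypotheses of Proposition \ref{conc}.

Pick $t_*\in I_K$ and put $R_k=A|I_k|^{1/2}$. Since $R_{k+1}^{-2}=2R_k^{-2}$, the sum of $R_k^{-2}$ over those $k$ with $R_k\geq|x|$ is at most $2|x|^{-2}$. By Proposition \ref{conc} and Hardy's inequality,
\[
\frac{K+1}{A^4}\leq\sum_{k=0}^K\frac1{R_k^2}\int_{B_{R_k}}|u(t_*,x)|^2\,dx\leq2\int_{\R^n}\frac{|u(t_*,x)|^2}{|x|^2}\,dx\leq CM^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{scat}]
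Let $u$ be the unique maximal solution with datum $\varphi$. It is radial, and by Proposition \ref{energy},
\[
\|\nabla u(t)\|_2\leq M:=1+\sqrt{2E(\varphi)}\leq C(1+\|\varphi\|_{\dot H^1})^2.
\]
Let $[t_-,t_+]$ be any compact subinterval of its lifespan. By Lemmas \ref{str} and \ref{sob}, $\|u_\pm\|_{X(\R)}\leq CM$. So $[t_-,t_+]$ can be divided into at most $C(M/\eta)^6$ intervals on each of which $\|u_\pm\|_X\leq\eta/3$ for both signs. Summing Proposition \ref{bisect} over these intervals, we get
\[
\|u\|_{X([t_-,t_+])}^6\leq C(M/\eta)^6\,2^{CM^2A^4}\leq\exp(CM^C).
\]
This bound does not depend on $t_\pm$. By Proposition \ref{blow}, $u$ is global, and \eqref{bound} follows. The same proposition shows that the limits $\varphi_\pm=\lim_{t\to\pm\infty}U(-t)u(t)$ exist in $\dot H^1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case, J. Amer. Math. Soc. 12 (1999), 145--171.

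\bibitem{CW} T. Cazenave and F. B. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, Nonlinear Anal. 14 (1990), 807--836.

\bibitem{DM} B. Dodson and J. Murphy, A new proof of scattering below the ground state for the 3d radial focusing cubic NLS, Proc. Amer. Math. Soc. 145 (2017), 4859--4867.

\bibitem{GV} J. Ginibre and G. Velo, Scattering theory in the energy space for a class of Hartree equations, Contemp. Math. 263 (2000), 29--60.

\bibitem{Gr} M. Grillakis, On nonlinear Schr\"odinger equations, Comm. Partial Differential Equations 25 (2000), 1827--1844.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, Energy-critical NLS with quadratic potentials, Comm. Partial Differential Equations 34 (2009), 1531--1565.

\bibitem{LMZ} D. Li, C. Miao and X. Zhang, The focusing energy-critical Hartree equation, J. Differential Equations 246 (2009), 1139--1163.

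\bibitem{LS} J. E. Lin and W. A. Strauss, Decay and scattering of solutions of a nonlinear Schr\"odinger equation, J. Funct. Anal. 30 (1978), 245--263.

\bibitem{MXZ} C. Miao, G. Xu and L. Zhao, Global well-posedness and scattering for the energy-critical, defocusing Hartree equation for radial data, J. Funct. Anal. 253 (2007), 605--627; arXiv:0704.0665.

\bibitem{MXZ2} C. Miao, G. Xu and L. Zhao, Global well-posedness and scattering for the energy-critical, defocusing Hartree equation in $\R^{1+n}$, Comm. Partial Differential Equations 36, 729--776; arXiv:0707.3254.

\bibitem{MXZ3} C. Miao, G. Xu and L. Zhao, Global well-posedness, scattering and blow-up for the energy-critical, focusing Hartree equation in the radial case, Colloq. Math. 114 (2009), 213--236.

\bibitem{Na} K. Nakanishi, Energy scattering for Hartree equations, Math. Res. Lett. 6 (1999), 107--118.

\bibitem{Ni} L. Nirenberg, On elliptic partial differential equations, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

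\bibitem{Oz} T. Ozawa, Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations, Calc. Var. Partial Differential Equations 25 (2006), 403--408.

\bibitem{Tao04} T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation, Dyn. Partial Differ. Equ. 1 (2004), 1--48.

\bibitem{Tao05} T. Tao, Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data, New York J. Math. 11 (2005), 57--80.

\end{thebibliography}

\end{document}
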